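\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gPGU}{\operatorname{\mathbf{PGU}}}
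\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\title[Tori and canonical dimension of $\gPGU_n$]
{Tori and canonical dimension of $\gPGU_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

Summary : We compute the canonical dimension of the quasi-split
projective unitary group $\gPGU_n$, the outer form of $\gPGL_n$, for
every $n$ and in every characteristic. It is $(n-1)(n+3)/4$ for odd
$n$. For even $n$ it is $n^2/4+2^a-2$, where $2^a$ is the largest
power of $2$ dividing $n$. Thus the odd primes dividing $n$, however
many there are, contribute nothing, whereas for $\gPGL_n$ the
contributions of the primes are expected to add up. The proof views a
unitary Grassmannian birationally as a torsor under a torus, and
replaces the odd part of this torsor by a class which detects the odd
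part of the underlying algebra.

\section{Introduction}

Let $X$ be a variety over a field $F$, and let $\cC_X$ be the class
of those extensions of $F$ over which $X$ has a rational point. A
field of this class is \emph{generic} if it has an $F$-place to every
other field of the class. The least transcendence degree of a generic
field is the \emph{canonical dimension} $\cdim X$. For an algebraic
group $G$ over $F$, one writes $\cdim G$ for the largest canonical
dimension of a $G$-torsor over an extension of $F$ (see \cite{BR},
\cite{KM}).

\begin{example}\label{inner}
Let $n=q_1\cdots q_r$ be the factorization of $n$ into powers of
distinct primes. The primary decomposition of central simple algebras
gives
\begin{equation}\label{additive}
\cdim\gPGL_n\leq\sum_{i=1}^r(q_i-1).
\end{equation}
Equality holds for $r=1$ \cite[Th.~11.4]{BR}. Colliot-Th\'el\`ene,
Karpenko and Merkurjev \cite{CKM} proved equality for $n=6$ in
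characteristic zero, and suggested that it always holds.
\end{example}

The question behind this example is how several primes combine in the
canonical dimension of a group. In \cite{Za}, the group $\gPGL_6$ is
recorded as the only split group with several torsion primes for
which the answer was known. We answer the question for the
\emph{outer} forms of $\gPGL_n$, for all $n$. We do not decide
whether \eqref{additive} is an equality.

Let $K/F$ be a separable quadratic field extension, $B$ a central
simple $K$-algebra of degree $n$, and $\tau$ a unitary involution on
$B$ which is trivial on $F$. Call the pair $(B,\tau)$ \emph{split} if
$B$ is split and $\tau$ is adjoint to a hermitian form of Witt index
$\lfloor n/2\rfloor$. The group of $K$-automorphisms of the split
pair is the quasi-split group $\gPGU_n$. Its torsors correspond to
the pairs $(B,\tau)$ \cite[\S 29.D]{Book}, and we write
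$\cdim(B,\tau)$ for the canonical dimension of the torsor.

\begin{example}\label{generic}
Fix a unitary involution $\tau_0$ on $B$. The other ones are the
involutions $\tau_u(b)=u^{-1}\tau_0(b)u$, where $u$ is an invertible
element of the $F$-space $\Sym(B,\tau_0)$ of symmetric elements
\cite[Prop.~2.18]{Book}. Taking for $u$ the generic point of this
space, we get an involution defined over a purely transcendental
extension of $F$. Up to isomorphism it does not depend on $\tau_0$.
We call it the \emph{generic involution} of $B$. If $B=\End(V)$, it
is adjoint to the generic hermitian form on $V$.
\end{example}

Define an integer $c(B)$ as follows:
\[
c(B)=\begin{cases}
m(m+2)&\text{if } n=2m+1,\\
m^2+2(q-1)&\text{if } n=2m,
\end{cases}
\]
where $q$ is the largest power of $2$ dividing both $m$ and $\ind B$.

\begin{theorem}\label{main}
Let $K/F$ be a separable quadratic field extension and $B$ a central
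simple $K$-algebra. For every unitary $K/F$-involution $\tau$ on $B$
we have $\cdim(B,\tau)\leq c(B)$. If $B$ has such an involution, then
equality holds for the generic involution of $B$.
\end{theorem}

The main point is the upper bound for even $n$ (Section 3). The
obvious way to split $(B,\tau)$ is to make $\tau$ hyperbolic, which
costs $m^2$ parameters, and then to split what remains of $B$. We
show that the odd part of $B$ can be split within the first $m^2$
parameters. The construction uses a torsor under a torus which, for
$n=3$, is the open orbit of the del Pezzo surface of degree $6$
attached to $(B,\tau)$ in \cite[\S 4]{CKM}.

The lower bound (Section 4) involves only the prime $2$. Its three
ingredients are versions of incompressibility theorems of Karpenko,
on unitary Grassmannians \cite{KaU}, on quadratic Weil transfers
\cite{KaW} and on products \cite{KaP}. We give short proofs of the
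statements that we need, for a prescribed extension $K/F$.

\begin{corollary}\label{group}
Let $K/F$ be a separable quadratic field extension, and let $2^a$ be
the largest power of $2$ dividing $n$. Then
\[
\cdim\gPGU_n=\begin{cases}
(n-1)(n+3)/4&\text{if $n$ is odd},\\
n^2/4+2^a-2&\text{if $n$ is even}.
\end{cases}
\]
\end{corollary}

\begin{proof}
Consider a torsor over an extension $F'/F$. If $K\tens_FF'$ is not a
field, it is a $\gPGL_n$-torsor, and its canonical dimension is at
most $n-1$. This does not exceed the stated value. If $K\tens_FF'$ is
a field, Theorem \ref{main} gives the upper bound.

Let $A$ be the tensor product of $a$ generic quaternion algebras over
a purely transcendental extension of $F$. Then
$B=M_{n/2^a}(A)\tens_FK$ has index $2^a$ and carries a unitary
involution. Its generic involution attains the bound.
\end{proof}

\begin{remark}
For an odd prime $p$, the canonical $p$-dimension of \cite{KM} does
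not see the extension $K/F$. It is therefore the same for $\gPGU_n$
as for $\gPGL_n$, and it is positive whenever $p$ divides $n$. The
lower bound in Corollary \ref{group} already holds at the prime $2$.
So the canonical dimension of $\gPGU_n$ is the maximum of its
canonical $p$-dimensions, and not their sum unless $n$ is a power
of~$2$. For instance $\cdim\gPGU_6=9$ and $\cdim\gPGU_{30}=225$,
while the sums are $11$ and $231$.
\end{remark}

We use the following notation. The field $F_s$ is a separable closure
of $F$, and $R_{K/F}$ is the Weil transfer. We write $\SB_k(B)$ for
the $K$-variety of right ideals of reduced dimension $k$ in $B$, and
$\SB(B)=\SB_1(B)$. For an extension $F'/F$ we put
$B_{F'}=B\tens_FF'$.

\section{Unitary Grassmannians}

Recall the lemma of Lang and Nishimura: if a smooth irreducible
variety with a rational point has a rational map to a proper variety,
then the latter has a rational point. We shall use the following
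description of canonical dimension.

\begin{lemma}\label{criterion}
For a smooth proper geometrically irreducible $F$-variety $X$, the
following conditions are equivalent:

(i) $\cdim X\leq d$.

(ii) The field $F(X)$ has a subfield belonging to $\cC_X$ of
transcendence degree at most $d$ over $F$.

(iii) Every field of $\cC_X$ has such a subfield.
\end{lemma}

\begin{proof}
By \cite[Cor.~4.6]{KM}, condition (i) means that there is a rational
map $X\dashrightarrow X$ whose image has closure $Y$ of dimension at
most $d$. This is (ii). If it holds and $X(F')\neq\emptyset$, then
$Y(F')\neq\emptyset$ by the lemma of Lang and Nishimura, and the
residue field of the resulting point of $Y$ is a subfield as in
(iii). Clearly (iii) implies (ii).
\end{proof}

In particular, $\cdim X$ does not increase when the base field is
extended.

Let $(B,\tau)$ be a pair of degree $n$, and put
$m=\lfloor n/2\rfloor$. A right ideal $I\subset B$ is
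\emph{isotropic} if $\tau(I)I=0$. For $0\leq k\leq m$, the isotropic
right ideals of reduced dimension $k$ form a projective homogeneous
$F$-variety $H_k=H_k(B,\tau)$. Over $F_s$ it is the variety of flags
$W_k\subset W_{n-k}$ in a space of dimension $n$, where subscripts
denote dimensions. In particular,
\begin{equation}\label{dimension}
\dim H_m=m(m+2)\ \text{ if } n=2m+1,\qquad
\dim H_m=m^2\ \text{ if } n=2m,
\end{equation}
and in the second case $H_m$ is a form of the Grassmannian
$\Gr(m,2m)$. If $\tau$ is adjoint to a hermitian form $h$, then
$H_k=H_k(h)$ is the variety of totally isotropic subspaces of
dimension $k$.

Let $\cF$ be the variety of flags of isotropic ideals of reduced
dimensions $1,\dots,m$. It is a form of the variety of complete
flags. It has a point over an extension of $F$ exactly when the
torsor of $(B,\tau)$ becomes trivial there. Hence
\[
\cdim(B,\tau)=\cdim\cF.
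\]

We shall need three known results.

\begin{theorem}[Springer]\label{springer}
A nondegenerate $K/F$-hermitian form which becomes hyperbolic over an
extension of $F$ of odd degree is hyperbolic.
\end{theorem}

\begin{proof}
Let $h$ be the anisotropic part of the form. The quadratic form
$v\mapsto h(v,v)$ over $F$ is anisotropic, and it remains so over
every extension of odd degree \cite[Cor.~18.5]{EKM}. Hence $h$ has
dimension $0$.
\end{proof}

\begin{theorem}[Blanchet \cite{Bl}]\label{blanchet}
Over the function field of $\SB_k(B)$, the index of $B$ is
$\gcd(k,\ind B)$.
\end{theorem}

\begin{theorem}[{Karpenko \cite[Prop.~2.1.1]{KaG}}]\label{karpenko}
Let $D$ be a central division algebra whose degree is a power of $2$.
Every cycle of positive codimension on $\SB(D)$ becomes, over a
splitting field, a cycle of even degree in projective space.
\end{theorem}

\section{Torsors under tori and the upper bound}

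Let $T$ be an $F$-torus, split by a Galois extension of degree $N$.
By Hilbert's Theorem 90, the group $H^1(F',T)$ is killed by $N$ for
every extension $F'/F$.

\begin{lemma}\label{sylow}
Let $p$ be a prime. A class in $H^1(F',T)$ of order prime to $p$
becomes trivial over a finite separable extension of $F'$ of degree
prime to $p$.
\end{lemma}

\begin{proof}
Take a finite Galois extension of $F'$ splitting $T$, and let $F''$
be the fixed field of a Sylow $p$-subgroup of its Galois group. Then
$H^1(F'',T)$ is killed by a power of $p$.
\end{proof}

The next proposition merges two varieties into one without raising
the dimension. It keeps the first variety at the prime $2$ and the
second one at the odd primes.

\begin{proposition}\label{merge}
Let $U\to S$ be a $T$-torsor over an $F$-variety $S$, and let $E$ be
a $T$-torsor over $F$. There is an $F$-variety $U'$ with
$\dim U'=\dim U$ which has the following properties for every
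extension $F'/F$.

(i) If $U(F')\neq\emptyset$ and the order of $E_{F'}$ is a power of
$2$, then $U'(F')\neq\emptyset$.

(ii) If $U'(F')\neq\emptyset$, then $U$ has a point over a separable
extension of $F'$ of odd degree, and the order of $E_{F'}$ is a power
of $2$.
\end{proposition}

\begin{proof}
Write $N=2^tr$ with $r$ odd. Let $U'\to S$ be a $T$-torsor with class
\[
[U']=r\,[U]+2^t\,[E\times_FS]\ \in\ H^1(S,T).
\]
Then $\dim U'=\dim S+\dim T=\dim U$. Let $e\in H^1(F',T)$ be the
class of $E_{F'}$. For $s\in S(F')$, let $\xi(s)$ be the class of the
fiber $U_s$. The fiber $U'_s$ has class $r\xi(s)+2^te$. The first
summand is killed by $2^t$ and the second one by $r$. Therefore
\[
U'_s(F')\neq\emptyset\quad\Longleftrightarrow\quad
r\xi(s)=0\ \text{ and }\ 2^te=0.
\]
Since $Ne=0$, the equality $2^te=0$ holds if and only if the order of
$e$ is a power of $2$. To prove (i), take for $s$ the image of a
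point of $U(F')$. To prove (ii), take for $s$ the image of a point of
$U'(F')$, and apply Lemma \ref{sylow} to $\xi(s)$ with $p=2$.
\end{proof}

Now let $(B,\tau)$ be a pair of degree $n$ over an infinite field
$F$. The space $\Sym(B,\tau)$ becomes the matrix algebra $M_n$ over
$F_s$. So it contains an element with separable reduced
characteristic polynomial, which generates an \'etale $F$-algebra
$L\subset\Sym(B,\tau)$ of degree $n$. Let $T$ be the group of
$K$-automorphisms of $(B,\tau)$ which fix $L$ pointwise. Over $F_s$
we may identify $L$ with the algebra of diagonal matrices, and $T$
with the diagonal torus of $\gPGL_n$.

Let $E\subset\Sym(B,\tau)$ be the $F$-variety of elements $x$ of
reduced rank $1$ such that
\[
\Trd(x\lambda)=\Tr_{L/F}(\lambda)\quad\text{for all }\lambda\in L.
\]
Over $F_s$ it consists of the matrices of rank $1$ with all diagonal
entries equal to $1$, that is, of the matrices $(t_i/t_j)$. The torus
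$T$ acts simply transitively on them by conjugation. Thus $E$ is a
$T$-torsor.

\begin{remark}
For $n=3$, the variety $E$ is the complement of the six lines on the
surface $S(B,\tau,L)$ of \cite[\S 4]{CKM}.
\end{remark}

\begin{lemma}\label{torsorE}
Let $F'/F$ be an extension such that $K'=K\tens_FF'$ is a field.

(i) If $B_{F'}$ is split, then $E_{F'}$ has order at most $2$.

(ii) If the order of $E_{F'}$ is a power of $2$, then so is the index
of $B_{F'}$.
\end{lemma}

\begin{proof}
We have $\Sym(B,\tau)\tens_FK=B$. The morphism $E_K\to\SB(B)$ which
sends $x$ to $xB$ is an open immersion, since over $F_s$ it sends
$(t_i/t_j)$ to $[t_1:\cdots:t_n]$. Hence $E_K$ is trivial over an
extension of $K$ if and only if that extension splits $B$.

In case (i), the torsor $E_{K'}$ is trivial, and we conclude by
corestriction. In case (ii), let $p$ be an odd prime. By Lemma
\ref{sylow}, some extension of $K'$ of degree prime to $p$
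trivializes $E$, and so splits $B$. Thus $p$ does not divide
$\ind B_{F'}$.
\end{proof}

\begin{lemma}\label{torsorU}
Let $n=2m$. There is a dense open $T$-stable subset
$U\subset H_m(B,\tau)$ which is a $T$-torsor over an $F$-variety $S$.
\end{lemma}

\begin{proof}
Over $F_s$, let $U\subset\Gr(m,2m)$ be the affine open set where no
Pl\"ucker coordinate vanishes. These coordinates have distinct
weights, so their divisors are exactly the $T$-stable hyperplane
sections. The Galois group therefore permutes these divisors, and $U$
is defined over $F$.

Every root of $\gPGL_n$ is the weight of a ratio of two Pl\"ucker
coordinates. The simple roots form a basis of the character group of
$T$. So there is a $T$-equivariant morphism $U\to T$ over $F_s$, and
$U_{F_s}$ is equivariantly the product of $T$ with a fiber of this
morphism. It follows that $U\to S=\Spec F[U]^T$ is a $T$-torsor.
\end{proof}

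\medskip

We can now prove the {\it upper bound in Theorem} \ref{main}. Over a
finite field every pair is split, so let $F$ be infinite.

Suppose first that $n=2m+1$. An algebra of degree $n$ with an ideal
of reduced dimension $m$ is split, because $m$ is prime to $n$. Hence
$\cC_{\cF}=\cC_{H_m}$, and $\cdim(B,\tau)\leq m(m+2)$ by
\eqref{dimension}.

Suppose that $n=2m$. Put $\Omega=F(\cF)$. The algebra
$K\tens_F\Omega$ is a field, and $(B,\tau)$ is split over $\Omega$.
Let $U'$ be the variety of dimension $m^2$ which Proposition
\ref{merge} attaches to the torsors $U$ and $E$ above. Over $\Omega$
the variety $H_m$ is rational, so $U(\Omega)\neq\emptyset$. By Lemma
\ref{torsorE} (i) and Proposition \ref{merge} (i), we get
$U'(\Omega)\neq\emptyset$. Hence there is a field
$F\subset F_1\subset\Omega$ such that
\[
U'(F_1)\neq\emptyset,\qquad \trdeg_FF_1\leq m^2.
\]

By Proposition \ref{merge} (ii) and Lemma \ref{torsorE} (ii), the
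index of $B_{F_1}$ is a power of $2$, and $H_m$ has a point over a
separable extension $F_1'/F_1$ of odd degree. The algebra $B_{F_1'}$
has an ideal of reduced dimension $m$, so its index divides $m$. An
extension of odd degree does not lower an index which is a power of
$2$. Thus $\ind B_{F_1}$ is a power of $2$ dividing $m$ and $\ind B$.
In other words, it divides $q$.

Let $D$ be the division algebra over $KF_1$ similar to $B_{F_1}$. The
$F_1$-variety $R_{KF_1/F_1}\SB(D)$ has dimension at most $2(q-1)$,
and it has a point over $\Omega$. So there is a field
$F_1\subset F_2\subset\Omega$ such that
\[
B_{F_2}\ \text{ is split},\qquad \trdeg_{F_1}F_2\leq 2(q-1).
\]
Over $F_2$ the involution $\tau$ is adjoint to a hermitian form $h$.
One of the fields which are factors of $F_1'\tens_{F_1}F_2$ has odd
degree over $F_2$, and $h$ is hyperbolic over that field. By Theorem
\ref{springer}, the form $h$ is hyperbolic. Thus
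$\cF(F_2)\neq\emptyset$, and Lemma \ref{criterion} gives
\[
\cdim(B,\tau)\leq\trdeg_FF_2\leq m^2+2(q-1).
\]

\begin{remark}\label{oddtransfer}
Let $n$ be odd and $Z=R_{K/F}\SB(B)$. By Lemma \ref{torsorE}, a
torsor of class $2[E]$ has a point over $F(Z)$, and the residue field
of that point splits $B$. Hence $\cdim Z\leq n-1$, which is half the
dimension of $Z$. If $B$ is a division algebra and $n$ is a prime
power, then equality holds, by \cite[Th.~11.4]{BR} applied over $K$.
\end{remark}

\section{Correspondences and the lower bound}

Let $X$ be a smooth projective geometrically irreducible variety of
dimension $d$. A class $\gamma\in\CH_d(X\times X)$ has two degrees
$d_1(\gamma)$ and $d_2(\gamma)$: its direct image under the $i$-th
projection is $d_i(\gamma)[X]$. We say that $X$ is \emph{balanced} if
\[
d_1(\gamma)\equiv d_2(\gamma)\pmod 2\qquad\text{for all }\gamma.
\]
The graph of a rational map $X\dashrightarrow X$ has $d_1=1$. If $X$
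is balanced, every such map is therefore dominant, and
$\cdim X=\dim X$ by Lemma \ref{criterion}.

\begin{lemma}[cf.~\cite{KaP}]\label{product}
If $X_{F(Y)}$ and $Y_{F(X)}$ are balanced, then so is $X\times Y$.
\end{lemma}

\begin{proof}
Let $X'$ and $Y'$ be copies of $X$ and $Y$, and let $\gamma$ be a
class of dimension $\dim X+\dim Y$ on $X\times Y\times X'\times Y'$.
Denote by $e_0$, $e_1$, $e_2$ its degrees over $X\times Y$, over
$X'\times Y$ and over $X'\times Y'$.

Push $\gamma$ forward to $X\times X'\times Y$, and restrict to the
generic fiber over $Y$. We get a class on $(X\times X')_{F(Y)}$ with
degrees $e_0$ and $e_1$. Likewise, push $\gamma$ forward to
$Y\times Y'\times X'$, and restrict to the generic fiber over $X'$.
We get a class on $(Y\times Y')_{F(X')}$ with degrees $e_1$ and
$e_2$. Hence $e_0\equiv e_1\equiv e_2\pmod 2$.
\end{proof}

\begin{proposition}[cf.~\cite{KaW}]\label{weil}
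Let $D$ be a central division $K$-algebra with a unitary
$K/F$-involution, whose degree $q$ is a power of $2$. Then
$Y=R_{K/F}\SB(D)$ is balanced.
\end{proposition}

\begin{proof}
The conjugate of $D$ is isomorphic to $D^{op}$, so
$Y_K=\SB(D)\times\SB(D^{op})$. The Chow ring of $(Y\times Y)_{F_s}$
modulo $2$ is
\[
C=(\Z/2)[a,b,a',b']\big/\bigl(a^q,\,b^q,\,(a')^q,\,(b')^q\bigr),
\]
where $a,b$ are the hyperplane classes of the first copy of $Y$, and
$a',b'$ are those of the second copy. The Galois group acts through
the involution $\sigma$ which exchanges $a$ with $b$ and $a'$ with
$b'$. Modulo $2$, the degree $d_1$ is the coefficient of
$(a'b')^{q-1}$, and $d_2$ is the coefficient of $(ab)^{q-1}$.

The variety $(Y\times Y)_K$ is a fiber product of three projective
bundles of vector bundles over its first factor $\SB(D)$. Modulo $2$,
their tautological classes are $a+b$, $a+a'$ and $a+b'$. By the
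projective bundle theorem and Theorem \ref{karpenko}, the image in
$C$ of any class defined over $K$ lies in the subring generated by
\[
u=a+b,\qquad v=a+a',\qquad w=b+b'.
\]
Since $q$ is a power of $2$, we have
$C=(\Z/2)[a,u,v,w]/(a^q,u^q,v^q,w^q)$. So this subring has as a basis
the monomials $u^iv^jw^k$ with $0\leq i,j,k<q$.

The involution $\sigma$ fixes $u$ and exchanges $v$ with $w$. The
image of a class of codimension $2q-2$ defined over $F$ is therefore
a sum of elements $\mu+\sigma\mu$ and of monomials $u^{2l}(vw)^j$
with $l+j=q-1$. Both degrees vanish on $\mu+\sigma\mu$. On
$u^{2l}(vw)^j$, we compute $d_1$ by setting $a=b=0$, and find $1$ for
$l=0$ and $0$ otherwise. We compute $d_2$ by setting $a'=b'=0$, and
find $\binom{2l}{l}$. This number is odd if and only if $l=0$.
\end{proof}

\begin{proposition}[cf.~\cite{KaU}]\label{lagrangian}
Let $K_0/F_0$ be a separable quadratic field extension, $V$ a
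$K_0$-space of dimension $n=2m$, and $A$ the affine $F_0$-space of
hermitian forms on $V$. Let $h$ be the generic form, defined over
$F=F_0(A)$. Then $X=H_m(h)$ is balanced.
\end{proposition}

\begin{proof}
We first find generators of $\CH(X\times X)$. For $0\leq k\leq m$,
let $\Phi_k$ be the variety of flags $W_k\subset W_m$ of totally
isotropic subspaces, with its projections $f:\Phi_k\to H_k$ and
$g:\Phi_k\to X$. Let $Z_k=\Phi_k\times_{H_k}\Phi_k$, with its two
projections $p,p'$ to $\Phi_k$, and let
\[
\pi=(gp,gp'):Z_k\to X\times X.
\]
The variety $X\times X$ is stratified by the subsets $O_k$ of pairs
$(W,W')$ with $\dim W\cap W'=k$. The morphism $\pi$ maps $Z_k$ onto
the closure of $O_k$, and it is an isomorphism over $O_k$. The fiber
of $p:O_k\to\Phi_k$ over a flag $W_k\subset W$ consists of the
totally isotropic complements of $W/W_k$ in $W_k^\perp/W_k$. Thus
$O_k$ is an affine bundle over $\Phi_k$. By localization and homotopy
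invariance, $\CH(X\times X)$ is generated by the classes
\[
\gamma=\pi_*p^*\beta,\qquad \beta\in\CH(\Phi_k),\quad 0\leq k\leq m.
\]

Take such a class of dimension $m^2$. If $k=m$, it is supported on
the diagonal, and $d_1(\gamma)=d_2(\gamma)$. Let $k<m$. The fibers of
$p$ have positive dimension, so $p_*p^*\beta=0$ and $d_1(\gamma)=0$.
By base change,
\[
d_2(\gamma)[X]=g_*p'_*p^*\beta=g_*f^*f_*\beta.
\]
We must show that $d_2(\gamma)$ is even.

Let $\rho:\cF\to\Phi_k$ be the projection. Every point of $\Phi_k$
lifts to a point of $\cF$ with the same residue field, so
$\beta=\rho_*\alpha$ for some $\alpha\in\CH(\cF)$. Put $K=K_0F$. On
the classes $y\in\CH(\cF_K)$ of the same dimension as $\alpha$,
define an additive function $\delta$ with integer values by
\[
\delta(y)[X_K]=g_*f^*(f\rho)_*\,y.
\]
It is invariant under $\Gal(K/F)$, and
$d_2(\gamma)=\delta(\alpha_K)$.

Now we use that $h$ is generic. Let $\Fl$ be the $K_0$-variety of all
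flags $W_1\subset\dots\subset W_m$ in $V$, and let
$R=R_{K_0/F_0}\Fl$. The pairs consisting of a flag and of a hermitian
form vanishing on $W_m$ form a vector bundle over $R$. The generic
fiber of its projection to $A$ is $\cF$. Hence the pull-back
$\CH(R)\to\CH(\cF)$ is surjective.

The group $\CH(\Fl)$ has a basis of monomials in the classes
$x_i=c_1(W_i/W_{i-1})$, $1\leq i\leq m$. We have
$\CH(R_{K_0})=\CH(\Fl)\tens\CH(\Fl)$, and the Galois group exchanges
the two factors. So $\alpha_K$ is an integral combination of
pull-backs of elements
\[
\mu\tens\nu+\nu\tens\mu\qquad\text{and}\qquad\mu\tens\mu,
\]
where $\mu$ and $\nu$ are monomials. On elements of the first kind
$\delta$ is even, by Galois invariance.

Identify $\cF_K$ with the variety of complete flags
$W_1\subset\dots\subset W_n$, and define $x_i$ as above for all
$i\leq n$. Then $x_i\tens1$ pulls back to $x_i$, and $1\tens x_i$
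pulls back to $-x_{n+1-i}$. So $\mu\tens\mu$ pulls back, up to sign,
to a monomial in the products $x_ix_{n+1-i}$. Since
\[
x_mx_{m+1}=c_2(W_{m+1}/W_{m-1}),
\]
this monomial comes from the base of the $\P^1$-bundle which forgets
$W_m$. Its direct image on that base is zero. As $k<m$, the morphism
$f\rho$ factors through this $\P^1$-bundle. Hence $\delta$ vanishes
on the elements of the second kind, and $d_2(\gamma)$ is even.
\end{proof}

\medskip

We can now prove the {\it lower bound in Theorem} \ref{main}. Denote
the given quadratic extension by $K_0/F_0$, and let $\tau$ be the
generic involution of $B$, defined over $F=F_0(\Sym(B,\tau_0))$. By
Lemma \ref{criterion}, we may replace $F_0$ by any extension over
which $K_0$ remains a field.

Suppose that $n=2m$. Replace $F_0$ by the function field of
$R_{K_0/F_0}\SB_q(B)$. This replaces $K_0$ by the function field of
$\SB_q(B)\times\SB_q(B^{op})$. Over the function field of the first
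factor the index of $B$ becomes $q$, by Theorem \ref{blanchet}, and
the second factor becomes a rational variety. We may thus assume that
$B=M_{n/q}(D)$, where $D$ is a division algebra of degree $q$. By
\cite[Th.~3.1]{Book}, the algebra $D$ has a unitary involution. Since
$n/q$ is even, we may choose $\tau_0$ hyperbolic. Put
\[
X=H_m(B,\tau),\qquad Y_0=R_{K_0/F_0}\SB(D),\qquad Y=(Y_0)_F.
\]
Then $\cC_{\cF}=\cC_{X\times Y}$.

The algebra $B$ is split over $F_0(Y_0)$. So over $F(Y)$ the
involution $\tau$ is adjoint to the generic hermitian form relative
to the base field $F_0(Y_0)$. By Proposition \ref{lagrangian}, the
variety $X_{F(Y)}$ is balanced.

The varieties $H_m(B,\tau_u)$, for invertible $u\in\Sym(B,\tau_0)$,
are the fibers of a smooth geometrically irreducible $F_0$-variety
with function field $F(X)$. This variety has an $F_0$-point above
$u=1$. By the lemma of Lang and Nishimura, applied over $K_0$ to the
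varieties $\SB_k(D)$ with $0<k<q$, the algebra $D$ remains a division
algebra over $K_0F(X)$. By Proposition \ref{weil}, the variety
$Y_{F(X)}$ is balanced.

Lemma \ref{product} now shows that $X\times Y$ is balanced. Therefore
\[
\cdim(B,\tau)=\dim(X\times Y)=m^2+2(q-1).
\]

Suppose finally that $n=2m+1$. Extending $F_0$, we may assume that
$B$ is split, so that $\tau$ is adjoint to the generic form $h'$ of
dimension $n$. After a purely transcendental extension of $F$, we may
view $h'$ as the restriction to a hyperplane of the generic form $h$
of dimension $2m+2$. Let $\Omega$ be the function field of
$H_{m+1}(h)$. Over $\Omega$ the form $h'$ has Witt index $m$. By
Lemma \ref{criterion}, the same is true over a subfield
$F_1\subset\Omega$ with $\trdeg_FF_1\leq\cdim(B,\tau)$. Over $F_1$,
the form $h$ is the sum of $m$ hyperbolic planes and a form $h''$ of
dimension $2$. The conic $H_1(h'')$ has a point over $\Omega$, and
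$h$ is hyperbolic over the residue field of this point. By
Proposition \ref{lagrangian} and Lemma \ref{criterion},
\[
(m+1)^2=\cdim H_{m+1}(h)\leq\cdim(B,\tau)+1.
\]
Thus $\cdim(B,\tau)\geq m(m+2)$, and Theorem \ref{main} is proved.

\begin{example}
Let $B'$ be a division algebra of degree $3$ with a unitary
involution, let $B=M_2(B')$, and let $\tau$ be the generic involution
of $B$. Over its field of definition $F$, put $X=H_3(B,\tau)$ and
$Z=R_{K/F}\SB(B')$. The variety $X$ has a point over the quadratic
extension $K$, and $Z$ has a point over a cubic extension. We have
$\cC_{\cF}=\cC_{X\times Z}$. By Proposition \ref{lagrangian} applied
over $F(Z)$, Remark \ref{oddtransfer} and Theorem \ref{main},
\[
\cdim X=9,\qquad\cdim Z=2,\qquad\cdim(X\times Z)=9.
\]
This is to be compared with the main theorem of \cite{CKM}, by which
the product of a nonsplit conic and a nonsplit Severi-Brauer surface
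has canonical dimension $1+2$ in characteristic zero.
\end{example}

\end{document}
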